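\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\pf}{{\noindent\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Dual Entropy Determines Noncommutative Topological Entropy up to a Factor of Two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\gamma$ be an automorphism of an exact discrete group $G$ and $\hat\gamma$ the induced automorphism of the reduced (possibly twisted) group $C^*$-algebra. Brown and Germain showed that the Voiculescu--Brown entropy $ht(\hat\gamma)$ is at most the dual entropy $ha(\gamma)$. We prove the converse inequality $ha(\gamma)\le 2\,ht(\hat\gamma)$, in which the constant is optimal. It follows from a quantitative form, uniform over all groups, of the theorem that exact groups act amenably.

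For amenable groups we identify $ha(\gamma)$ exactly with a conjugacy invariant of $\hat\gamma$. We also show that dual entropy is additive on Cartesian powers, so that $ht(\hat\gamma^{\otimes k})\ge \frac k2\, ht(\hat\gamma)$, and we answer the questions of Brown and Germain on shifts, direct products, free products and finite extensions.
\end{abstract}

\parskip2mm

\section{Introduction}

A countable discrete group $G$ acts amenably on some compact space precisely when its reduced $C^*$-algebra is exact (cf.\ [AD], [GK], [O1]). Each side of this equivalence is an approximation property, and each leads to an entropy for $\gamma\in Aut(G)$. The noncommutative topological entropy $ht(\hat\gamma)$ of [Vo] and [Br] measures the size of the matrices in completely positive approximations of $C^*_r(G)$. The dual entropy $ha(\gamma)$ of Brown and Germain [BG] measures the size of the supports of approximately equivariant maps into $\Prob(G)$. It was shown in [BG] that $ht(\hat\gamma)\le ha(\gamma)$ and, by means of a theorem of Peters [Pet], that equality holds for abelian groups.

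The main result of this paper is that
$$\tfrac12\, ha(\gamma)\ \le\ ht(\hat\gamma)\ \le\ ha(\gamma)$$
for every automorphism of every exact group, also in the presence of a cocycle (Theorem 5.3). Neither constant can be improved. In particular, whether $ht(\hat\gamma)$ is zero, finite or infinite is a purely combinatorial question about $(G,\gamma)$. Behind this lies an inequality between the two rank functions which involves no dynamics: for $\delta$ small in terms of $\eps$ alone,
$$ra(\omega,\delta^{1/3})\ \le\ \delta^{-2}\, rcp(\omega,\delta)^{2+\eps}$$
for every finite subset $\omega$ of every exact group (Theorem 5.2). Ozawa's argument in [O1] produces an amenable action from matrix approximations, but it gives no bound for the supports in terms of the size of the matrices. (The uniform exactness of [O2] is a different quantitative notion, concerning the radius of the supports.)

Our interest in such a converse has two sources. First, lower bounds for $ht(\cdot)$ are scarce. The usual ones come from commutative subalgebras and invariant states (cf.\ [Vo], [Dy]) or from copies of $\ell^1$ along orbits (cf.\ [Ke], [KL2]). The closest earlier result is due to Kerr and Li [KL1], who obtained the constant $\frac12$ for noncommutative tori, that is, for $G=\mathbb Z^n$ with a cocycle. Second, dual entropy was proposed in [BG] as a testing ground for questions about operator algebras, and a two-sided estimate allows results to be carried back from groups to algebras. For instance, we obtain in this way a linear lower bound for the entropy of tensor powers (Corollary 7.3).

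The main difficulty is that dual entropy counts the union of the supports of a whole family of measures. An approximation through $d\times d$ matrices lets us cut the Cayley graph into pieces with about $d^2$ points. When $G$ is not amenable we must also control how many different shapes of piece are used. We do this by showing that the two quantities compensate for each other: where the pieces are large, few shapes are needed.

Section 2 recalls the two rank functions and translates a matrix approximation into a family of Hilbert--Schmidt operators. Section 3 contains the result on partitions of graphs (Proposition 3.2) and section 4 a sampling argument which reduces the number of shapes (Proposition 4.2). These are combined in section 5. In section 6 we show that for amenable groups $ha(\gamma)$ equals an entropy of $\hat\gamma$ defined by finite rank maps (Theorem 6.2), and we compute the dual entropy of shifts. Section 7 treats Cartesian powers (Theorem 7.2) and answers Questions 5.13, 5.17 and 5.19 of [BG].

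\section{The Two Rank Functions}

All groups below are countable, discrete and exact. We let $G$ act on $\ell^1(G)$ by left translation. For a finite set $\omega\subset G$ we write $\omega^k$ for the set of words of length at most $k$ in $\omega\cup\omega^{-1}$. When an automorphism $\gamma$ is understood, $\omega[n]$ denotes $\omega\cup\gamma(\omega)\cup\dots\cup\gamma^{n-1}(\omega)$.

\begin{definition}
{\em The {\em defect on $\omega$} of a map $T:G\to\ell^1(G)$, $x\mapsto T_x$, is $\sup_{s\in\omega,\,x\in G}\|T_{sx}-sT_x\|_1$. The integer $ra(\omega,\delta)$ is the least cardinality of a set $F\subset G$ for which some $T:G\to\Prob(F)$ has defect less than $\delta$ on $\omega$. The {\em dual entropy} of $\gamma$ is
$$ha(\gamma)=\sup_{\omega,\delta}\ \limsup_{n\to\infty}\frac1n\log ra(\omega[n],\delta).$$}
\end{definition}

By [BG, Prop.\ 2.6] this agrees with the original definition, and $T$ may be taken constant when $G$ is amenable. The triangle inequality gives $ra(\omega^k,k\delta)\le ra(\omega,\delta)$. Moreover $ra(\omega,\delta)$ does not increase on passing to a subgroup containing $\omega$, or to the image of $\omega$ in a quotient with amenable kernel ([BG, proofs of Props.\ 5.5, 5.8]).

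Let $\theta:G\times G\to\mathbb T$ be a normalized cocycle, possibly trivial. The algebra $C^*_r(G,\theta)$ is generated by the unitaries $\lambda_se_x=\theta(s,x)e_{sx}$ on $\ell^2(G)$. By $\hat\gamma$ we mean any automorphism of this algebra with $\hat\gamma(\lambda_s)\in\mathbb T\lambda_{\gamma(s)}$ for all $s$.

\begin{definition}
{\em Let $A\subset B(\cH)$ be unital and exact and let $\Omega\subset A$ be finite. Then $rcp(\Omega,\delta)$ is the least rank of a finite dimensional $C^*$-algebra $B$ admitting unital completely positive (u.c.p.) maps $\phi:A\to B$ and $\psi:B\to B(\cH)$ with $\|\psi\phi(a)-a\|<\delta$ for $a\in\Omega$. Here $\bigoplus M_{n_i}$ has rank $\sum n_i$. For $\alpha\in Aut(A)$ one defines $ht(\alpha)$ by the formula of Definition 2.1, with $rcp$ in place of $ra$.}
\end{definition}

Contractive maps are allowed in [Br], but the entropy is the same. Indeed, we may assume $1\in\Omega$. Adding to $\phi$ and $\psi$ a state times $1-\phi(1)$ and $1-\psi(1)$, respectively, makes them unital and changes $\psi\phi$ by a completely positive map of norm less than $\delta$.

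We abbreviate $rcp(\{\lambda_s:s\in\omega\},\delta)$ to $rcp(\omega,\delta)$. This number is unchanged if the $\lambda_s$ are multiplied by scalars of modulus one. The proof of [BG, Prop.\ 3.3] shows that
\begin{equation}\label{BG}
rcp(\omega,\delta^{1/2})\le ra(\omega,\delta),\qquad\text{and hence}\qquad ht(\hat\gamma)\le ha(\gamma).
\end{equation}

The next lemma contains all that we shall use about a matrix approximation. Its first step is taken from [O1].

\begin{lemma}
Let $d=rcp(\omega,\delta)$ and suppose $\eta=\sqrt{2\delta}\le 1/2$. There are Hilbert spaces $\cH,\cK$, a finite set $Y\subset G$, a $d$-dimensional subspace $E\subset\ell^2(Y)\otimes\cH$ and operators $\xi_x:\cK\to\ell^2(G)\otimes\cH$, $x\in G$, with range in $E$ and Hilbert--Schmidt norm $\|\xi_x\|_2=1$, such that
\begin{enumerate}
\item[(i)] $\|\xi_{sx}-u_{s,x}\xi_x\|_2\le\eta$ for $s\in\omega$ and $x\in G$, where $u_{s,x}=\overline{\theta(s,x)}\lambda_s\otimes1$;
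\item[(ii)] $\sum_{x\in G}\xi_x^*\xi_x\le d\,1_{\cK}$.
\end{enumerate}
Moreover $|\omega|\le4d^2$.
\end{lemma}

\pf An algebra of rank $d$ embeds unitally in $M_d$ with a conditional expectation, so we may take $B=M_d$ in Definition 2.2. Completely positive maps $C^*_r(G,\theta)\to M_d$ correspond to positive functionals on $M_d(C^*_r(G,\theta))$, and these are weak$^*$ limits of finite sums of vector functionals given by finitely supported vectors. After a small perturbation we therefore have $\phi(a)=V^*(a\otimes1)V$, where $V:\mathbb C^d\to\ell^2(Y)\otimes\cH$ and $Y$ is finite. Replacing $V$ by $V(V^*V)^{-1/2}$, we may assume it is an isometry. Let $E$ be its range.

By Stinespring's theorem $\psi(b)=W^*(b\otimes1)W$ for an isometry $W:\ell^2(G)\to\mathbb C^d\otimes\overline{\cK}$. The vectors $\xi_x=(V\otimes1)We_x$ are orthonormal in $E\otimes\overline\cK$, which we identify with the Hilbert--Schmidt operators from $\cK$ to $E$. The number
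$$\langle u_{s,x}\xi_x,\xi_{sx}\rangle=\langle\psi\phi(\lambda_s)e_x,\lambda_se_x\rangle$$
has real part at least $1-\delta$, which gives (i). If $(f_i)$ is an orthonormal basis of $E$ and $k\in\cK$ is a unit vector, Bessel's inequality gives
$$\sum_x\|\xi_xk\|^2=\sum_{i=1}^d\sum_x|\langle\xi_x,f_i\otimes\bar k\rangle|^2\le d.$$
This is (ii). Finally let $p$ be the support projection of $\xi_1^*\xi_1$. By (i), $\|\xi_sp\|_2\ge1-\eta\ge1/2$ for $s\in\omega$. By (ii), $\sum_s\|\xi_sp\|_2^2\le d\Tr(p)\le d^2$. $\Box$

For a Hilbert--Schmidt operator $\xi$ with values in $\ell^2(G)\otimes\cH$ we define $[\xi]\in\ell^1(G)$ by $[\xi](y)=\|p_y\xi\|_2^2$, where $p_y$ projects onto $e_y\otimes\cH$. Then
\begin{equation}\label{br}
\begin{gathered}
\|[\xi]\|_1=\|\xi\|_2^2,\qquad [u_{s,x}\xi]=s[\xi],\\
\|[\xi]-[\zeta]\|_1\le(\|\xi\|_2+\|\zeta\|_2)\|\xi-\zeta\|_2,
\end{gathered}
\end{equation}
the last by the Cauchy--Schwarz inequality. We shall also use that normalization $v\mapsto v/\|v\|$ is $2/c$-Lipschitz on $\{\|v\|\ge c\}$ in any normed space, and $1/c$-Lipschitz there in a Hilbert space.

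\section{Random Partitions}

No groups appear in this section. Let $X$ be a finite graph, $0<\eta\le1/2$ and $r>1$. We assume given unit vectors $v_x$, $x\in X$, in a real Hilbert space such that
\begin{equation}\label{gram}
\|v_x-v_y\|\le\eta\ \text{ for adjacent }x,y,\qquad \big\|\,(\langle v_x,v_y\rangle)_{x,y\in X}\big\|\le r,
\end{equation}
the second norm being the operator norm on $\ell^2(X)$. Our aim is to cut $X$ into pieces with not many more than $r$ points. That many small eigenvalues force a small set with small boundary is due to Arora, Barak and Steurer [ABS]; see [OW] for a proof using the trace of the heat kernel. We need a version which allows arbitrary weights but controls cardinalities, with no dependence on the degrees.

A {\em weighting} of $X$ consists of numbers $m(x)>0$ on the vertices and $b_{xy}\ge0$ on the unoriented edges, with $\sum_yb_{xy}\le2m(x)$ for all $x$. We put
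$$\cE(f,g)=\sum_{\{x,y\}}b_{xy}(f(x)-f(y))(g(x)-g(y))$$
and write $H(\nu)=-\sum_x\nu(x)\log\nu(x)$ for a probability vector $\nu$.

\begin{lemma}
Let $(m,b)$ be a weighting with $m(X)=1$, and let $t>0$ and $0<\eps<1$. There is a function $g\ge0$ such that $g^2m$ is a probability vector and
$$(1-\eps)\big(H(g^2m)+\eps t\,\cE(g,g)\big)\le\log r+t\eta^2.$$
\end{lemma}

\pf Let $M$ be the minimum of $H(g^2m)+\eps t\cE(g,g)$ over all $g\ge0$ with $\sum g^2m=1$. On $L^2(X,m)$ let $\Delta$ be the positive operator with form $\cE$, let $D$ be multiplication by $m$, and put $Z=\log D-t\Delta$. We estimate $\Tr e^Z$ from both sides.

In the orthonormal basis $m(x)^{-1/2}1_x$, let $\sigma$ be the matrix with entries $\sqrt{m(x)m(y)}\langle v_x,v_y\rangle$. It is a density matrix, $\sigma\le rD$, and
$$\Tr(\sigma\Delta)=\sum_{\{x,y\}}b_{xy}\|v_x-v_y\|^2\le\eta^2.$$
The Gibbs variational inequality and the operator monotonicity of the logarithm give
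\begin{equation}\label{low}
\log\Tr e^Z\ge\Tr(\sigma Z)-\Tr(\sigma\log\sigma)\ge-t\eta^2-\log r.
\end{equation}

For the upper bound we use Gross's differentiation argument (cf.\ [Gr], [DS]). Let $f>0$. For $0\le u<1$ put $f_u=e^{uZ}f$, $p=1/(1-u)$ and $g_u=(f_u/\|f_u\|_p)^{p/2}$, with norms taken in $L^p(X,m)$. Note that $f_u>0$, as the off-diagonal entries of $Z$ are nonnegative. Since $dp/du=p^2$,
\begin{align*}
\frac d{du}\log\|f_u\|_p
&=\sum_x m\,g_u^2\log g_u^2+\sum_x m\,g_u^2\log m-t\,\frac{\cE(f_u,f_u^{p-1})}{\|f_u\|_p^p}\\
&\le-H(g_u^2m)-4u(1-u)\,t\,\cE(g_u,g_u).
\end{align*}
Here we used $(a-c)(a^{p-1}-c^{p-1})\ge4(p-1)p^{-2}(a^{p/2}-c^{p/2})^2$ for $a,c>0$, which is the Cauchy--Schwarz inequality for $\int_c^az^{p/2-1}dz$. Thus the derivative is never positive. It is at most $-M$ where $4u(1-u)\ge\eps$, which is an interval of length at least $1-\eps$. Integrating, we get $\|e^Zf\|_\infty\le e^{-(1-\eps)M}\|f\|_1$. By continuity this also holds for $f=1_x$, and so
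$$\Tr e^Z=\sum_x(e^Z1_x)(x)\le e^{-(1-\eps)M}\sum_xm(x)=e^{-(1-\eps)M}.$$
Comparison with \eqref{low} proves the lemma. $\Box$

We say that a partition $\cP$ {\em cuts} an edge if its ends lie in different pieces. The piece containing $x$ is denoted by $\cP(x)$.

\begin{proposition}
For each $\eps>0$ there is a constant $C=C(\eps)$ with the following property. Whenever \eqref{gram} holds, $X$ has a random partition into pieces of cardinality at most $C\log(1/\eta)\,r^{1+\eps}$ which cuts each edge with probability at most $C\eta\log(1/\eta)$.
\end{proposition}

\pf It is enough to obtain the exponent $(1+\eps)^2(1+4\eps)$ for all $\eps\le1/4$. Put $h=(1+4\eps)\log r$ and $\kappa=6\eta/\eps^2$.

We first claim that for each weighting there is a partition $\cP$ with
\begin{equation}\label{wt}
\frac1\kappa\sum_{\{x,y\}\ \rm cut}b_{xy}+\frac1h\sum_xm(x)\log\frac{m(\cP(x))}{m(x)}\le m(X).
\end{equation}
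We may assume $m(X)=1$. Lemma 3.1 with $t=\eps\eta^{-2}\log r$ provides $g$ with $H(g^2m)\le(1+3\eps)\log r\le(1-\eps/2)h$ and $\cE(g,g)\le2\eta^2/\eps^2$. Let $A_u=\{g^2>u\}$, and let $b(\partial A_u)$ be the weight of the edges leaving $A_u$. Then $\int_0^\infty m(A_u)\,du=1$. By the Cauchy--Schwarz inequality,
$$\int_0^\infty b(\partial A_u)\,du=\sum_{\{x,y\}}b_{xy}|g(x)^2-g(y)^2|\le2\,\cE(g,g)^{1/2}\le\eps\kappa/2.$$
Since $g^2m=\int_0^\infty 1_{A_u}m\,du$, the concavity of $H$ gives
$$\int_0^\infty\sum_{x\in A_u}m(x)\log\frac{m(A_u)}{m(x)}\,du\le H(g^2m)\le(1-\eps/2)h.$$
Hence some nonempty $A=A_u$ satisfies
$$\frac1\kappa b(\partial A)+\frac1h\sum_{x\in A}m(x)\log\frac{m(A)}{m(x)}\le m(A).$$
All hypotheses pass to the induced graph on $X\setminus A$, so \eqref{wt} follows by induction on $|X|$.

Next we remove the weights by duality, as is done for hyperfinite graphs (cf.\ [El]). Consider pairs $(\cP,q)$, where $q:X\to(0,1]$ has sum one on each piece of $\cP$. To such a pair attach a nonnegative vector indexed by the edges and vertices. Its entry is $1/\kappa$ at a cut edge, $0$ at any other edge, and $h^{-1}\log(1/q(x))$ at a vertex $x$. We claim that some convex combination of these vectors has all entries less than $1+\eps$. If not, separation gives a probability vector $(b,a)$ whose pairing with each of them is at least $1+\eps$. Mixing it slightly with the uniform vector, we may assume that $(b,a)$ is strictly positive and that all the pairings exceed $1$. This contradicts \eqref{wt} for $m(x)=a(x)+\frac12\sum_yb_{xy}$ and $q(x)=m(x)/m(\cP(x))$.

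We thus have a random pair $(\cP,q)$ which cuts each edge with probability at most $2\kappa$ and satisfies $\mathbb E\log(1/q(x))\le(1+\eps)h$ for each $x$. Put $R=\exp((1+\eps)^2h)$. By Markov's inequality, $q(x)<1/R$ with probability at most $1/(1+\eps)$. Take $J=\lceil\log(1/\eta)/\log(1+\eps)\rceil$ independent copies $(\cP_i,q_i)$, and call $x$ bad if $q_i(x)<1/R$ for every $i$. This has probability at most $\eta$. Form the common refinement of the $\cP_i$ and split off each bad vertex as a singleton. A piece of $\cP_i$ has at most $R$ points with $q_i\ge1/R$, so the resulting pieces have at most $JR$ points. An edge is cut with probability at most $2J\kappa+2\eta$. $\Box$

\section{Sampling}

In this section we show that, in estimating $ra(\omega,\delta)$, a set which is rarely used need only be counted in proportion to its use.

\begin{definition}
{\em A {\em labelled map} on $G$ consists of a finite set $I$ of labels, finite sets $A_i\subset G$, and nonnegative functions $Q^i_x$ supported in $A_i$ ($i\in I$, $x\in G$), with $\sum_i\|Q_x^i\|_1=1$ for every $x$. Its {\em defect on $\omega$} and its {\em cost} are, respectively,
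$$\sup_{s\in\omega,\,x\in G}\ \sum_i\|Q^i_{sx}-sQ^i_x\|_1\qquad\text{and}\qquad\sum_i|A_i|\sup_x\|Q_x^i\|_1.$$}
\end{definition}

Thus $Q_x$ is a probability measure on $I\times G$, with $G$ acting on the second coordinate. We shall keep a random selection of the labels. There are infinitely many $x$ to take care of, but Lemma 2.3 reduces these conditions to a few matrix inequalities, to which the method of Ahlswede and Winter [AW] applies. We use it in the form of the matrix Bernstein inequality [Tr, Thm.\ 1.4]: if $X_i$ are independent, centered, self-adjoint random $n\times n$ matrices with $\|X_i\|\le a$ and $\|\sum\mathbb EX_i^2\|\le v$, then
$$\mathbb P\Big(\Big\|\sum X_i\Big\|\ge\eta\Big)\le2n\exp\Big(-\frac{\eta^2/2}{v+a\eta/3}\Big).$$

\begin{proposition}
Let $\omega\neq\emptyset$, $d=rcp(\omega,\delta)$ and $\eta=\sqrt{2\delta}\le1/2$. If there is a labelled map with defect at most $\kappa$ on $\omega$ and cost at most $N$, then
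$$ra(\omega,4\kappa+17\eta)\le140\,\eta^{-2}\log(2d)\,N.$$
\end{proposition}

\pf Put $c_i=\sup_x\|Q_x^i\|_1$, which we may assume positive. Let $R=10\eta^{-2}\log(32d|\omega|)$ and $q_i=\min(1,Rc_i)$. Let $Z_i$ be independent random variables, equal to $1/q_i$ with probability $q_i$ and to $0$ otherwise. Define
$$m_i(y)=\|Q_y^i\|_1,\qquad w_{s,i}(y)=\|Q^i_{sy}-sQ_y^i\|_1,$$
and put $\tilde m=\sum_iZ_im_i$, $w_s=\sum_iw_{s,i}$ and $\tilde w_s=\sum_iZ_iw_{s,i}$. These functions act on $\ell^2(G)\otimes\cH$ by multiplication. Take $E$ and $\xi_x$ from Lemma 2.3. For $s\in\omega$ let $P_s$ be the projection onto $E+(\lambda_s\otimes1)E$, which has rank at most $2d$.

Let $(f_i)$ be either of the families $(m_i)$, $(w_{s,i})$. Then $0\le f_i\le2c_i$ and $\sum f_i\le2$. The matrix $X_i=(Z_i-1)P_sf_iP_s$ vanishes if $q_i=1$. Otherwise $\|X_i\|\le2/R$ and $\mathbb EX_i^2\le(2/R)P_sf_iP_s$. So $\|\sum X_i\|\ge\eta$ with probability at most $4d\exp(-R\eta^2/10)=1/(8|\omega|)$. With probability at least $3/4$ we therefore have
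\begin{equation}\label{samp}
\|P_s(\tilde m-1)P_s\|\le\eta,\qquad\|P_s(\tilde w_s-w_s)P_s\|\le\eta\qquad(s\in\omega).
\end{equation}
The set $F=\bigcup_{Z_i\ne0}A_i$ has expected cardinality at most $RN$. Hence we may fix an outcome for which \eqref{samp} holds and $|F|\le2RN$.

Put $\mu_x=[\xi_x]$, $\tilde Q_y=\sum_iZ_iQ_y^i$ and $T_x=\sum_y\mu_x(y)\tilde Q_y$. Then $T_x$ is supported in $F$ and $\|T_x\|_1=\Tr(\xi_x^*\tilde m\xi_x)\ge1-\eta\ge1/2$. For $s\in\omega$,
$$T_{sx}-sT_x=\sum_y\mu_x(y)(\tilde Q_{sy}-s\tilde Q_y)+\sum_y(\mu_{sx}-s\mu_x)(y)\,\tilde Q_y.$$
The first sum has norm at most $\Tr(\xi_x^*\tilde w_s\xi_x)\le\kappa+\eta$. Both $\xi_{sx}$ and $u_{s,x}\xi_x$ take values in the range of $P_s$, and $\|\tilde m^{1/2}P_s\|^2\le1+\eta$. By \eqref{br}, the second sum thus has norm at most
$$\big\|[\tilde m^{1/2}\xi_{sx}]-[\tilde m^{1/2}u_{s,x}\xi_x]\big\|_1\le2(1+\eta)\eta\le3\eta.$$
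So $x\mapsto T_x/\|T_x\|_1$ has defect at most $4\kappa+16\eta$. Finally $32d|\omega|\le128d^3\le(2d)^7$, which gives the stated bound for $|F|$. $\Box$

\section{Comparison of the Two Entropies}

We now prove the main theorem. The operators $\xi_x$ will be split according to the size of their singular values. For a finite rank operator with polar decomposition $\xi=w|\xi|$ and $t>0$, put
$$\xi^{\le t}=w\min(|\xi|,t),\qquad\xi^{>t}=w(|\xi|-t)_+.$$
These have sum $\xi$, their ranges lie in that of $\xi$, and both operations commute with left multiplication by unitaries.

\begin{lemma}
The maps $\xi\mapsto\xi^{\le t}$ and $\xi\mapsto\xi^{>t}$ are $1$-Lipschitz for $\|\cdot\|_2$.
\end{lemma}

\pf Since $\|\zeta^{\le t}\|\le t$, we have ${\rm Re}\langle\xi^{>t},\zeta^{\le t}\rangle\le t\Tr|\xi^{>t}|=\langle\xi^{>t},\xi^{\le t}\rangle$. Exchanging $\xi$ and $\zeta$ and adding gives ${\rm Re}\langle\xi^{>t}-\zeta^{>t},\xi^{\le t}-\zeta^{\le t}\rangle\ge0$. Hence $\|\xi^{>t}-\zeta^{>t}\|_2^2+\|\xi^{\le t}-\zeta^{\le t}\|_2^2\le\|\xi-\zeta\|_2^2$. $\Box$

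We also need the inequality $\|\,|\xi|-|\zeta|\,\|_2\le\sqrt2\,\|\xi-\zeta\|_2$ of Araki and Yamagami [AY].

\begin{theorem}
For each $\eps>0$ there is $\delta_0>0$ such that for every exact group $G$, every cocycle $\theta$, every finite set $\omega\subset G$ and every $0<\delta<\delta_0$,
$$ra(\omega,\delta^{1/3})\le\delta^{-2}\,rcp(\omega,\delta)^{2+\eps}.$$
\end{theorem}

\pf Fix an integer $L\ge4/\eps$. The letter $C$ will denote constants depending only on $L$. Assume $\omega\ne\emptyset$ and $\eta=\sqrt{2\delta}\le1/12$, put $\ell=\log(1/\eta)$, and take $d$, $Y$, $E$ and $\xi_x$ from Lemma 2.3. Let $P_E$ be the projection onto $E$ and $\beta=[P_E]$, a measure on $Y$ of total mass $d$. For $0\le j\le L$ put
$$t_j=(16d)^{-j/(2L)},\qquad a_j(x)=\|\xi_x^{>t_j}\|_2.$$
By Lemma 5.1, $|a_j(sx)-a_j(x)|\le\eta$ for $s\in\omega$. We have $a_0=0$, and $a_L\ge3/4$ because $\|\xi_x^{\le t_L}\|_2\le t_L\sqrt d=1/4$. We shall build a labelled map from a random process which at each stage either moves to a new point or stops and chooses a label.

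{\em Moving.} If $a_j(x)\le3/4$ then $\|\xi_x^{\le t_j}\|_2\ge1/4$. In this case let $\zeta$ be the normalization of $\xi_x^{\le t_j}$ and put $\mu_x^j=[\zeta]\in\Prob(Y)$. We have $\zeta\zeta^*\le16t_j^2P_E$. Together with Lemma 5.1 and \eqref{br}, this gives
\begin{equation}\label{move}
\mu_x^j\le16t_j^2\beta,\qquad\|\mu_{sx}^j-s\mu_x^j\|_1\le8\eta\quad(s\in\omega),
\end{equation}
whenever the measures involved are defined.

{\em Stopping.} For $1\le j\le L$ let $X_j=\{y\in Y:a_j(y)\ge1/4\}$, and join distinct points $y,sy\in X_j$ by an edge when $s\in\omega$. The operators $v_y=|\xi_y^{>t_j}|/a_j(y)$ are unit vectors in the real Hilbert space of self-adjoint Hilbert--Schmidt operators on $\cK$. By Lemma 5.1 and the Araki--Yamagami inequality, $\|v_{sy}-v_y\|_2\le4\sqrt2\,\eta\le6\eta$ along edges. The scalar inequality $(a-t)_+\le a^2/(4t)$ shows that $0\le v_y\le t_j^{-1}\xi_y^*\xi_y$. Hence the Gram matrix has nonnegative entries, and by Lemma 2.3(ii) its row sums satisfy
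$$\sum_z\Tr(v_yv_z)\le t_j^{-2}\sum_z\Tr(\xi_y^*\xi_y\,\xi_z^*\xi_z)\le d\,t_j^{-2}=:r_j.$$
Its norm is therefore at most $r_j$, and $1<r_j\le16d^2$. Proposition 3.2 gives a random partition $\cP_j$ of $X_j$, with pieces of cardinality at most $C\ell\,r_j^{1+1/L}$, which cuts each edge with probability at most $C\eta\ell$.

Let $I$ be the set of pairs $(j,A)$ for which $A$ is a piece of $\cP_j$ with positive probability. The set attached to the label $(j,A)$ is $A$. For $y\in X_j$ let $\pi_y^j\in\Prob(I\times G)$ be the law of $((j,\cP_j(y)),y)$. Then
\begin{equation}\label{stop}
\|\pi^j_{sy}-s\pi_y^j\|_1\le C\eta\ell\qquad(s\in\omega,\ y,sy\in X_j).
\end{equation}

{\em The labelled map.} Put $\chi_j(y)=\min\big(1,(2a_j(y)-\frac12)_+\big)$. For $y\in Y$ define $S^j_y\in\Prob(I\times G)$ by downward induction: $S_y^L=\pi_y^L$ and
$$S_y^j=\chi_j(y)\,\pi_y^j+(1-\chi_j(y))\sum_{z\in Y}\mu_y^j(z)\,S_z^{j+1}\qquad(1\le j<L).$$
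Any undefined term has coefficient zero. Finally put $Q_x=\sum_z\mu_x^0(z)S_z^1$ for $x\in G$.

To estimate the defect, note that for probability vectors $p,p'$ and probability measures $\nu_k,\nu_k'$,
$$\Big\|\sum p_k\nu_k-\sum p_k'\nu_k'\Big\|_1\le\|p-p'\|_1+\max_{p_kp_k'>0}\|\nu_k-\nu_k'\|_1,$$
an empty maximum being zero. Let $D_j$ be the maximum of $\|S^j_{sy}-sS^j_y\|_1$ over $s\in\omega$ and $y,sy\in Y$. From \eqref{move} and \eqref{stop} we get $D_L\le C\eta\ell$ and
$$D_j\le4\eta+\max(C\eta\ell,\ 8\eta+D_{j+1}).$$
So $Q$ has defect at most $8\eta+D_1\le C\eta\ell$.

To estimate the cost, start the process at any $x$. The probability that it reaches stage $j$ at the point $y$ is a combination of the numbers $\mu_z^{j-1}(y)$ with nonnegative weights of sum at most one. By \eqref{move} it is at most $16t_{j-1}^2\beta(y)$. Therefore
$$\sup_x\|Q_x^{(j,A)}\|_1\le16\,t_{j-1}^2\,\beta(A)\,\mathbb P(A\in\cP_j).$$
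Since $\sum_A\beta(A)\mathbb P(A\in\cP_j)=\beta(X_j)\le d$, the cost is at most
$$C\ell\sum_{j=1}^Lt_{j-1}^2\,d\,r_j^{1+1/L}=C\ell\,d^2\sum_{j=1}^L\frac{t_{j-1}^2}{t_j^2}\,r_j^{1/L}\le C\ell\,d^{2+3/L}.$$

Proposition 4.2 now yields $ra(\omega,C\eta\ell)\le C\eta^{-2}\ell\,d^{2+4/L}$. If $\delta$ is small in terms of $L$, then $C\eta\ell\le\delta^{1/3}$ and $C\eta^{-2}\ell\le\delta^{-2}$. $\Box$

\begin{theorem}
Let $G$ be an exact group, $\theta$ a cocycle and $\gamma\in Aut(G)$. Let $\hat\gamma$ be an automorphism of $C^*_r(G,\theta)$ with $\hat\gamma(\lambda_s)\in\mathbb T\lambda_{\gamma(s)}$ for all $s\in G$. Then
$$\tfrac12\,ha(\gamma)\le ht(\hat\gamma)\le ha(\gamma).$$
\end{theorem}

\pf Apply Theorem 5.2 to the sets $\omega[n]$. Since $\delta_0$ does not depend on $n$, we get $ha(\gamma)\le(2+\eps)ht(\hat\gamma)$ for every $\eps>0$. The second inequality is \eqref{BG}. $\Box$

Both constants are optimal, as we shall see in Example 6.5.

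\begin{corollary}
Changing the cocycle changes $ht(\hat\gamma)$ by a factor of at most two. If $K$ is an amenable normal subgroup with $\gamma(K)=K$, then the automorphism which $\gamma$ induces on $C^*_r(G/K)$ has entropy at most $2\,ht(\hat\gamma)$. In particular, zero entropy passes to such quotients.
\end{corollary}

\pf Dual entropy does not involve the cocycle, and by [BG, Prop.\ 5.8] it does not increase on passing to $G/K$. $\Box$

\section{The Amenable Case}

When $G$ is amenable the factor of two disappears if the size of an approximation is measured by its rank as a linear map.

\begin{definition}
{\em Let $A$ be unital and nuclear and let $\Omega\subset A$ be finite. Let $rl(\Omega,\delta)$ be the least dimension of the range of a u.c.p.\ map $\Phi:A\to A$ with $\|\Phi(a)-a\|<\delta$ for $a\in\Omega$. For $\alpha\in Aut(A)$ define $hl(\alpha)$ by the formula of Definition 2.1, with $rl$ in place of $ra$.}
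\end{definition}

\begin{theorem}
If $G$ is amenable then $ha(\gamma)=hl(\hat\gamma)$. In particular, $ha(\gamma)$ depends only on the $C^*$-dynamical system $(C^*_r(G,\theta),\hat\gamma)$.
\end{theorem}

\pf The $\lambda_s$ have dense span and u.c.p.\ maps are contractive, so $hl(\hat\gamma)$ may be computed from the sets $\{\lambda_s:s\in\omega\}$. We write $rl(\omega,\delta)$ for their ranks. Recall that a positive definite function $f$ with $f(1)=1$ defines a u.c.p.\ multiplier $M_f:\lambda_g\mapsto f(g)\lambda_g$.

Let $\delta<1$, and let $\mu\in\Prob(G)$ have a support of $N=ra(\omega,\delta)$ points and satisfy $\|s\mu-\mu\|_1<\delta$ on $\omega$. The function $f(g)=\langle\sqrt{g\mu},\sqrt\mu\rangle$ is positive definite, $0\le f\le1$, $f\ge1-\delta$ on $\omega$, and $\sum_gf(g)=\|\sqrt\mu\|_1^2\le N$. Fix $L\in\mathbb N$ and put $c=(\delta/N)^{1/L}$. The symmetric function $f_0=f^{L+1}1_{\{f<c\}}$ has $\ell^1$-norm at most $c^LN=\delta$, so $\delta1_{\{1\}}-f_0$ is positive definite. Hence so is
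$$f_1=(1+\delta)^{-1}\big(f^{L+1}-f_0+\delta1_{\{1\}}\big).$$
We have $f_1(1)=1$ and $f_1\ge1-(L+3)\delta$ on $\omega$. The support of $f_1$ is $\{f\ge c\}$, which has at most $N/c$ points. Thus
$$rl(\omega,(L+4)\delta)\le\delta^{-1/L}ra(\omega,\delta)^{1+1/L}.$$
As $L$ is arbitrary, $hl(\hat\gamma)\le ha(\gamma)$.

Conversely, let $\delta\le1/16$ and let $\Phi$ realize $r=rl(\omega,\delta)$. With $\tau$ the canonical trace, put $f(g)=\tau(\Phi(\lambda_g)\lambda_g^*)$. This function is positive definite, because $f(xy^{-1})=\tau(\lambda_x^*\Phi(\lambda_x\lambda_y^*)\lambda_y)$, and $|f-1|<\delta$ on $\omega$. Let $k\ge0$ be finitely supported and positive definite with $k(1)=1$. On the span of $\{\lambda_g:k(g)\neq0\}$ the map $M_{k\bar f}\circ\Phi$ is a contraction of rank at most $r$. Its trace $\sum_gk(g)|f(g)|^2$ is therefore at most $r$. By amenability we may let $k\to1$ pointwise, so $\sum_g|f(g)|^2\le r$.

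It follows that $|f(xy^{-1})|^2$ is the Gram matrix of unit vectors $v_x$ in a real Hilbert space, that this matrix has norm at most $r$, and that $\|v_{sx}-v_x\|\le\eta:=2\sqrt\delta$ for $s\in\omega$. Given $\eps>0$, take $C$ from Proposition 3.2 and put $\kappa=C\eta\log(1/\eta)$. Choose a finite nonempty $X\subset G$ with $|sX\setminus X|\le\kappa|X|$ for $s\in\omega$. We obtain a random partition $\cP$ of $X$, with pieces of size at most $C\log(1/\eta)(2r)^{1+\eps}$, such that
$$\sum_A\frac{\mathbb P(A\in\cP)|A|}{|X|}\cdot\frac{|sA\setminus A|}{|A|}\le2\kappa\qquad(s\in\omega).$$
The left side is a convex combination of vectors in $\mathbb R^\omega$. By Carath\'eodory's theorem it is also a convex combination of at most $|\omega|+1$ of them. The corresponding combination of uniform measures has defect at most $4\kappa$, so
$$ra(\omega,5\kappa)\le C\log(1/\eta)\,(|\omega|+1)\,(2\,rl(\omega,\delta))^{1+\eps}.$$
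Since $|\omega[n]|\le n|\omega|$ and $\kappa\to0$ as $\delta\to0$, this gives $ha(\gamma)\le(1+\eps)hl(\hat\gamma)$. $\Box$

\begin{question}
Is $ha(\gamma)$ an invariant of $(C^*_r(G),\hat\gamma)$ for every exact group? Theorem 5.3 gives this only up to a factor of two.
\end{question}

The following lemma supplies the lower bounds in all of our examples.

\begin{lemma}
Let $G_0$ be a finite group and $\eps>0$. There is $\delta>0$ such that for every $n$, the union $\omega$ of the $n$ coordinate subgroups of $G_0^n$ satisfies $\log ra(\omega,\delta)\ge n(\log|G_0|-\eps)$.
\end{lemma}

\pf Suppose $\|s\mu-\mu\|_1<\delta$ on $\omega$. Then $\mu$ is within $\delta$ of its average over the $i$th coordinate subgroup. In other words, the conditional law of the $i$th coordinate given the others is on average within $\delta$ of uniform. For $\delta$ small in terms of $G_0$ and $\eps$, the conditional entropy is at least $\log|G_0|-\eps$. By the chain rule, $H(\mu)$ is at least the sum of these $n$ conditional entropies, while $H(\mu)\le\log|supp(\mu)|$. $\Box$

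\begin{example}
{\em Let $\gamma$ be the shift on $\bigoplus_{\mathbb Z}G_0$, with $G_0$ finite. Uniform measures on finite subproducts give $ha(\gamma)\le\log|G_0|$, so Lemma 6.4 shows that $ha(\gamma)=\log|G_0|$. This decides the problem in [BG, Example 5.18]. On the other hand, conditional expectations onto finite tensor products give $ht(\hat\gamma)\le\log rank(C^*_r(G_0))$.

If $G_0$ is the affine group of the field with $q$ elements, then $|G_0|=q(q-1)$ and $C^*_r(G_0)=\mathbb C^{q-1}\oplus M_{q-1}$ has rank $2(q-1)$. Thus $ht(\hat\gamma)/ha(\gamma)\to\frac12$ as $q\to\infty$. The ratio is exactly $\frac12$ if $G_0=(\mathbb Z/2)^2$ and each copy carries a cocycle with twisted group algebra $M_2$. It is $1$ for nontrivial abelian $G_0$ and trivial cocycle.}
\end{example}

\section{Products and Finite Extensions}

It is known that $ha(\gamma_1\times\gamma_2)\le ha(\gamma_1)+ha(\gamma_2)$ ([BG, Prop.\ 5.16]), and [BG, Question 5.17] asks whether equality holds. A second application of Proposition 4.2 shows that the rank functions are essentially multiplicative. We regard $G_1$ and $G_2$ as subgroups of $G_1\times G_2$.

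\begin{proposition}
There is an absolute constant $C$ with the following property. Let $\omega_i\subset G_i$ be finite and nonempty, $0<\delta\le1/64$, $L=\lceil1/\delta\rceil$ and $N=ra(\omega_1\cup\omega_2,\delta)$. Then
$$ra(\omega_1,C\delta^{1/4})\,ra(\omega_2,C\delta^{1/4})\le C\delta^{-1}|\omega_1^L|\,N\log^2(2N).$$
\end{proposition}

\pf Let $N_i$ be the infimum of the costs of labelled maps on $G_i$ with defect at most $12\delta$ on $\omega_i$. By \eqref{BG}, $rcp(\omega_i,\delta^{1/2})\le ra(\omega_i,\delta)\le N$. In view of Proposition 4.2 it is therefore enough to prove $N_1N_2\le6|\omega_1^L|N$. For this we show that for every $t>0$, either $N_2\le2tN$ or $N_1\le3|\omega_1^L|/t$.

Let $(x,y)\mapsto T_{x,y}\in\Prob(F)$ have defect less than $\delta$, with $|F|=N$. For a state $m$ on $\ell^\infty(G_1)$, let $T_{m,y}\in\Prob(F)$ be obtained by applying $m$ in the variable $x$. Write $\nu_{x,y}$ and $\nu_{m,y}$ for the marginals on $G_1$.

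Suppose first that some $m$ satisfies $\sum_g\min(\nu_{m,y}(g),t)\ge1/2$ for all $y$. Take as labels those $g\in G_1$ for which $A_g=\{h:(g,h)\in F\}$ is nonempty. Let $Q_y^g$ be the radial projection of $T_{m,y}(g,\cdot)$ onto the ball of radius $t$ in $\ell^1(G_2)$. Radial projection is $2$-Lipschitz, so this family has defect at most $2\delta$ on $\omega_2$. Its total mass is at least $1/2$ for each $y$. After normalization it is a labelled map with defect at most $8\delta$ and cost at most $2tN$.

Otherwise, for every $m$ there is a $y$ for which $S=\{g:\nu_{m,y}(g)>t\}$ satisfies $\nu_{m,y}(S)>1/2$. Note that $|S|\le1/t$. By the Hahn--Banach theorem in $\ell^\infty(G_1)$, there are finitely many such pairs $(y_i,S_i)$ and a probability vector $(p_i)$ with
$$\sum_ip_i\,\nu_{x,y_i}(S_i)\ge1/3\qquad\text{for all }x\in G_1.$$
Let $\chi_i(g)=(1-{\rm dist}(g,S_i)/L)_+$, where distance is taken in the graph with edges $\{g,sg\}$, $s\in\omega_1$. The functions $Q_x^i=p_i\chi_i\nu_{x,y_i}$ are supported in $\omega_1^LS_i$. They have total mass at least $1/3$ and defect at most $\delta+1/L\le2\delta$. After normalization the defect is at most $12\delta$ and the cost at most $3|\omega_1^L|/t$. $\Box$

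Let $\underline{ha}$ be defined like $ha$, with $\liminf$ in place of $\limsup$.

\begin{theorem}
For automorphisms of exact groups, $ha(\gamma_1\times\gamma_2)\ge ha(\gamma_1)+\underline{ha}(\gamma_2)$. Moreover $ha(\gamma^{\times k})=k\,ha(\gamma)$ for every $k\ge1$, where $\gamma^{\times k}=\gamma\times\dots\times\gamma$.
\end{theorem}

\pf Apply Proposition 7.1 to $\omega_1[n]$ and $\omega_2[n]$, noting that $|(\omega_1[n])^L|$ grows at most polynomially in $n$. This gives the first assertion. Taking $\gamma_1=\gamma_2$ and $\omega_1=\omega_2$ gives the second for $k=2$, and hence for all powers of two. If $ha(\gamma)<\infty$ and $k\le2^j$, then
$$2^jha(\gamma)=ha(\gamma^{\times2^j})\le ha(\gamma^{\times k})+(2^j-k)ha(\gamma)\le2^jha(\gamma)$$
by subadditivity. If $ha(\gamma)=\infty$ we use monotonicity ([BG, Prop.\ 5.5]). $\Box$

\begin{corollary}
In the situation of Theorem 5.3, for every $k\ge1$,
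$$\tfrac k2\,ht(\hat\gamma)\le\tfrac k2\,ha(\gamma)\le ht(\hat\gamma^{\otimes k}).$$
\end{corollary}

\pf The $k$th minimal tensor power of $C^*_r(G,\theta)$ is a twisted reduced algebra of $G^k$. Apply Theorems 5.3 and 7.2. $\Box$

Two different automorphisms may attain their upper limits at different times, and for this reason the answer to Question 5.17 is negative.

\begin{example}
{\em For $m\ge1$ and $j\in\mathbb Z$ let $g_j^{(m)}\in S_3^m$ be trivial except in the coordinate $j \bmod m$. There it is $(12)$ or $(23)$ according as $\lfloor j/m\rfloor$ is even or odd. The automorphism
$$(h_0,\dots,h_{m-1})\mapsto((13)h_{m-1}(13),h_0,\dots,h_{m-2})$$
takes $g_j^{(m)}$ to $g_{j+1}^{(m)}$. Let $D$ be an infinite set of factorials and let $z_j$ be the standard generators of $\bigoplus_{\mathbb Z}\mathbb Z/2$. Let $G_D$ be the group generated by the elements
$$g_j=\big(z_j,(g_j^{(m)})_{m\in D}\big)\in\Big(\bigoplus_{\mathbb Z}\mathbb Z/2\Big)\times\prod_{m\in D}S_3^m,$$
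and let $\gamma_D$ be its automorphism $g_j\mapsto g_{j+1}$.

Put $G_D(n)=\langle g_0,\dots,g_{n-1}\rangle$. An element of the kernel of $G_D(n)\to(\mathbb Z/2)^n$ is an even permutation in each coordinate. It is trivial in every coordinate where the two transpositions do not both occur among the generators. Hence
$$|G_D(n)|\le2^n3^{f_D(n)},\qquad f_D(n)=\sum_{m\in D}\min(m,(n-m)_+).$$
Even when summed over all factorials, this expression is at most $n/2+o(n)$. Now take disjoint sets $D$ and $D'$. Then $f_D+f_{D'}=f_{D\cup D'}$, so uniform measures on finite subgroups give
$$ha(\gamma_D\times\gamma_{D'})\le\log4+\tfrac12\log3.$$
For $m\in D$, the image of $G_D(2m)$ in $(\mathbb Z/2)^{2m}\times S_3^m$ is a direct product of $m$ dihedral groups of order $12$. The $j$th of them is generated by the images of $g_j$ and $g_{j+m}$. Lemma 6.4 gives $ha(\gamma_D)\ge\frac12\log12$, and likewise for $D'$. Therefore $ha(\gamma_D\times\gamma_{D'})<\log12\le ha(\gamma_D)+ha(\gamma_{D'})$.}
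\end{example}

The remaining two questions can be settled directly. The next result answers [BG, Question 5.19]. Its counterpart for $ht(\cdot)$ is due to Brown, Dykema and Shlyakhtenko [BDS].

\begin{proposition}
$ha(\gamma_1*\gamma_2)=\max(ha(\gamma_1),ha(\gamma_2))$.
\end{proposition}

\pf Let $\omega_i\subset G_i$ be finite, put $\omega=\omega_1\cup\omega_2$, and let $T^i:G_i\to\Prob(F_i)$ realize $ra(\omega_i,\delta)$. For $g\in G_i$ let $|g|\in[0,\infty]$ be the word length with respect to $\omega_i$. Let $x=g_1\cdots g_k$ be a reduced word and $l\ge1$. If $j$ is the least index with $|g_1|+\dots+|g_j|\ge l$, and $g_j\in G_i$, put $T_{x,l}=g_1\cdots g_{j-1}T^i_{g_j}$. If there is no such index, let $T_{x,l}$ be the point mass at $x$. For $L\in\mathbb N$, the measure $T_x=\frac1L\sum_{l=1}^LT_{x,l}$ is supported in $\omega^L(F_1\cup F_2\cup\{1\})$.

Given $s\in\omega_i$, write $x=gy$, where $g\in G_i$ is possibly trivial and $y$ does not begin with a letter of $G_i$. With $p=\min(L,|g|)$ we have
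$$T_{gy}=\frac pL\,T^i_g+\frac1L\sum_{l=1}^{L-p}gT_{y,l}.$$
Replacing $g$ by $sg$ changes $p$ by at most one. Hence
$$ra(\omega,\delta+2/L)\le|\omega^L|\big(ra(\omega_1,\delta)+ra(\omega_2,\delta)+1\big).$$
Apply this to $\omega_1[n]$ and $\omega_2[n]$. The first factor on the right grows at most polynomially, and every finite subset of $G_1*G_2$ lies in a set of the form $\omega^k$. This gives $ha(\gamma_1*\gamma_2)\le\max(ha(\gamma_1),ha(\gamma_2))$. Monotonicity gives the reverse inequality. $\Box$

Finally, dual entropy can change on passing to an invariant normal subgroup of finite index, so the answer to [BG, Question 5.13] is negative.

\begin{example}
{\em Let $K_0=(\mathbb Z/2)\wr\mathbb Z$, with $a$ generating $\mathbb Z$ and $b$ generating one copy of $\mathbb Z/2$. Let $K=K_0\times K_0$ and $G=K\rtimes\langle\sigma\rangle$, where the involution $\sigma$ exchanges the factors. Put $\gamma={\rm Ad}(a,1)$. By Example 6.5 and [BG, Cor.\ 5.15, Prop.\ 5.16], $ha(\gamma|_K)=\log2$.

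Now let $\omega=\{\sigma,(b,1)\}$. Since $\gamma^j(\sigma)\sigma=(a^j,a^{-j})$, the set $(\omega[n])^{4k+1}$ contains $(a^iba^{-i},1)$ for $0\le i\le k(n-1)$. Lemma 6.4 gives $ha(\gamma)\ge k\log2$ for every $k$. Thus $ha(\gamma)=\infty$, although $K$ has index two.}
\end{example}

\end{document}
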